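# OPTIMAL CONDITIONS ON THE ABSORPTION FOR $p$-HARMONIC FUNCTIONS IN $\mathbb R^N_+$ WITH NEUMANN MEASURE DATA

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $p$-harmonic functions in $\mathbb R^N_+$, $1<p\le N$, under the boundary condition $|\nabla u|^{p-2}u_\nu+g(u)=\mu$. The function $g$ is only assumed to be continuous with $g(s)s\ge0$. For $p<N$ we prove that a renormalized solution exists for every bounded measure $\mu$ if and only if $|g(s)||s|^{-1-(N-1)(p-1)/(N-p)}$ is integrable at infinity. No monotone majorant of $g$ is needed. For $p=N$ we replace the known smallness condition on the total mass by a bound on the atoms of $\mu$, find the optimal constant, and prove existence at the endpoint. In both cases the Dirac masses are the worst data.

## 1. Introduction

This paper deals with the solvability of

$$\begin{cases}-\Delta_pu=0&\text{in }\mathbb R^N_+,\\ |\nabla u|^{p-2}u_\nu+g(u)=\mu&\text{on }\Pi:=\partial\mathbb R^N_+,\end{cases}\tag{1.1}$$

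where $N\ge2$, $1<p\le N$, and $\mu$ belongs to $\mathfrak M_b(\Pi)$, the space of finite signed Radon measures on $\Pi$. Throughout, $g:\mathbb R\to\mathbb R$ is continuous and $g(s)s\ge0$.

The question comes from the equation $-\Delta_pu+g(u)=\mu$ in a bounded domain. For $p=2$ and nondecreasing $g$, Bénilan and Brezis [4] gave an integral condition under which every measure is allowed, and Vázquez [20] found the admissible size of the atoms in the plane. The case $p\ne2$ is treated in [5, 21] by means of the renormalized solutions of [9]. Nonlinearities satisfying only the sign condition appear in [14, 18, 21]. For these, the existence results for all measures known to us require a subcritical monotone majorant of $|g|$.

Problem (1.1) was studied by Aguirre [1]. Put $\tilde g(s)=\sup_{|t|\le s}|g(t)|$. Theorem 6.1.11 of [1] gives a solution for every $\mu$ when $p<N$ and

$$\int_1^\infty\tilde g(s)s^{-1-q_c}\,ds<\infty,\qquad q_c=\frac{(N-1)(p-1)}{N-p}.\tag{1.2}$$

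For $p=N$, Theorem 6.1.12 of [1] requires $\int_1^\infty\tilde g(s)e^{-\gamma Ns}ds<\infty$ and $\|\mu\|\le C(N)\gamma^{1-N}$. Boukarabila and Véron [6] later considered $p=2$ and nondecreasing $g$ in bounded domains, with a condition of Vázquez's type in the plane.

We obtain the optimal form of both theorems of [1] in Theorem 6.2. If $p<N$, problem (1.1) is solvable for every $\mu$ **if and only if**

$$\int_{|s|>1}|g(s)|\,|s|^{-1-q_c}\,ds<\infty.\tag{1.3}$$

This allows $\tilde g$ to grow arbitrarily fast, and to our knowledge it is new even for $p=2$. If $p=N$, let $\sigma_N$ be the area of the unit sphere and define, with values in $[0,\infty]$,

$$\gamma_\pm=\inf\Big\{\gamma>0:\int_0^\infty|g(\pm s)|e^{-\gamma s}ds<\infty\Big\},\qquad a_\pm=\frac{\sigma_N}2\Big(\frac{N-1}{\gamma_\pm}\Big)^{N-1}.\tag{1.4}$$

Given $a,b>0$, problem (1.1) is solvable for every $\mu$ whose atoms lie in $[-b,a]$ **if and only if** $a\le a_+$ and $b\le a_-$. The total mass is unrestricted.

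Bounds on the sets $\{u>s\}$ do not control $g(u)$ when $g$ oscillates. We therefore approximate by energy minimizers and use their minimality. To reach (1.3) we also need to know that the trace of a solution cannot accumulate in short intervals of values, except for an error that is summable over the dyadic levels. This is Theorem 4.6, our main tool. Its proof uses a nonlinear version of the obstacle decomposition of Ouyang, Spector and Stockdale [17], together with an identity of Rellich–Pohozaev type. The same identity gives the necessary conditions.

Section 2 collects definitions and known results. Section 3 constructs the approximations, and Section 4 contains the estimates on $\Pi$. Existence is proved in Section 5. In Section 6 we prove necessity. We also show there that, when (1.3) fails, solvability for an individual measure need not be determined by its singular part.

## 2. Preliminary definitions and results

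We write $B_r(x)$ for balls of $\mathbb R^N$, $B_r=B_r(0)$, and $(f)_B$ for the mean of $f$ on $B$. The surface measure of $\Pi$, regarded as a measure in $\mathbb R^N$, is $\mathcal H$, and $\nabla'$ is the tangential gradient. *Even* means even in $x_N$. We set

$$T_k(s)=\max(-k,\min(k,s)),\qquad G(s)=\int_0^sg,\qquad\alpha=\frac{N-p}{p-1}.$$

We fix a Lipschitz function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $[1,2]$, $\chi=0$ outside $(1/2,4)$ and $|\chi'|\le2$. Let $A(\xi)=|\xi|^{p-2}\xi$ and

$$D(\xi,\zeta)=(A(\xi)-A(\zeta))\cdot(\xi-\zeta),\qquad\mathcal B(\xi,\zeta)=\tfrac1p|\xi|^p-\tfrac1p|\zeta|^p-A(\zeta)\cdot(\xi-\zeta).$$

It is well known that

$$D(\xi,\zeta)\simeq\mathcal B(\xi,\zeta)\simeq|A(\xi)-A(\zeta)||\xi-\zeta|\simeq(|\zeta|+|\xi-\zeta|)^{p-2}|\xi-\zeta|^2.\tag{2.1}$$

In particular, if $\zeta_n$ is bounded in $L^p$ and $\int D(\xi_n,\zeta_n)\to0$, then $\xi_n-\zeta_n\to0$ in $L^p$.

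A measure is *diffuse* if it vanishes on sets of zero $W^{1,p}$-capacity. Every measure splits as $\lambda=\lambda_0+\lambda_s^+-\lambda_s^-$, with $\lambda_0$ diffuse and $\lambda_s$ carried by a set of zero capacity. Sobolev functions are taken quasi-continuous. A measure which is the divergence of an $L^{p'}$ field is diffuse, and it acts on bounded Sobolev test functions by integration.

**Definition 2.1.** An a.e. finite measurable function $u$ is a *local renormalized solution* of $-\Delta_pu=\lambda$ in $\mathbb R^N$ if:

1. $T_k(u)\in W^{1,p}_{loc}$ for all $k>0$;
2. $|\nabla u|^{p-1}\in L^s_{loc}$ for $s<N/(N-1)$, and $|u|^{p-1}\in L^s_{loc}$ for $s<N/(N-p)$;
3. the identity
$$\int A(\nabla u)\cdot\nabla w=\int w\,d\lambda_0+\int w^{+\infty}d\lambda_s^+-\int w^{-\infty}d\lambda_s^-\tag{2.2}$$
holds for every bounded, compactly supported $w\in W^{1,p}$ which, for some $k>0$ and $r>N$, agrees on $\{\pm u>k\}$ with functions $w^{\pm\infty}\in W^{1,r}$.

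A *renormalized solution* of (1.1) is the restriction to $\mathbb R^N_+$ of an even local renormalized solution of $-\Delta_pu=2\mu-2g(u)\mathcal H$ with $g(u)\in L^1(\Pi)$.

This agrees with Definition 3.3.1 of [1], by Remark 3.3.4 and Theorem 5.2.1 there.

We use the interior regularity of $p$-harmonic functions, the local maximum estimate for subsolutions, and the following three results.

**(K1)** Let $w\in W^{1,p}_{loc}$ solve $-\Delta_pw=f\mathcal H$ with $f$ bounded. Since $f\mathcal H=\operatorname{div}(f(x')\mathbf 1_{\{x_N>0\}}e_N)$, the local Hölder estimates of [19] apply. So does the Harnack inequality $\sup w\le C(\inf w+1)$ when $w\ge0$. The constants are uniform for $|f|\le1$. If $w$ is even and $f$ is smooth, then $w$ is $C^1$ up to $\Pi$ from each side [15].

**(K2)** If $p<N$, every nonnegative $p$-harmonic function in $\mathbb R^N\setminus\{0\}$ equals $c_1|x|^{-\alpha}+c_0$ with $c_0,c_1\ge0$ [12, 19].

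**(K3)** For a ball $B$ and $\beta<(N-1)\sigma_N^{1/(N-1)}$, the integrals $\int_{\Pi\cap B}\exp(\beta|w|^{N/(N-1)})$ are uniformly bounded over $w\in W^{1,N}_0(B)$ with $\|\nabla w\|_N\le1$ [7].

**Lemma 2.2.** *Let $B$ be a ball centered on $\Pi$. Let $u$ be a.e. finite, with truncations in $W^{1,p}(B)$ and median $m_B$ on $B$. Suppose that*

$$\int_{B\cap\{l<u<l+k\}}|\nabla u|^p\le Mk\qquad(l\in\mathbb R,\ k>0).\tag{2.3}$$

1. *If $p<N$, then $|B\cap\{|u-m_B|\ge k\}|\le Ck^{-N/\alpha}$. If $u\in W_0^{1,p}(B)$, one may replace $m_B$ by $0$.*
2. *If $p=N$, then for every $q$ the set $\{|u-m_B|\ge k\}$ occupies a proportion at most $C_qk^{-q}$ of $B$ and of $B\cap\Pi$. In particular $|m_B-m_{B/2}|\le C$.*

*These constants depend on $M$ but not on $B$. Moreover, the norms on $B$ appearing in Definition 2.1(2) are bounded in terms of $M$, $B$ and $m_B$.*

*Proof.* Apply the Sobolev–Poincaré and trace inequalities to $T_k(u-m_B)$, which has median zero and energy at most $2Mk$. For zero boundary values apply Sobolev's inequality to $T_k(u)$. For the gradient, as in [3], optimize over $k$ in
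$$|B\cap\{|\nabla u|>t\}|\le2Mkt^{-p}+|B\cap\{|u-m_B|\ge k\}|.\qquad∎$$

## 3. Approximate solutions and stability

Let $\mu\in\mathfrak M_b(\Pi)$. By [8] there are Borel sets $F_n$ such that $|\mu_0|(F_n^c)\to0$ and the restriction of $|\mu_0|$ to $F_n$ belongs to $W^{-1,p'}$. With mollifiers $\rho_n$ on $\Pi$, put

$$\mu_n=\mu_0|_{F_n}+\rho_n*\mu_s^+-\rho_n*\mu_s^-,\qquad g_n=T_n(g),\qquad G_n(s)=\int_0^sg_n,$$

$$J_n(u)=\frac1p\int_{B_n}|\nabla u|^p+2\int_{\Pi\cap B_n}G_n(u)-2\int_{B_n}u\,d\mu_n.$$

For prescribed even Lipschitz boundary values, $J_n$ has a minimizer $u_n$, and

$$-\Delta_pu_n=2\mu_n-2g_n(u_n)\mathcal H\quad\text{in }B_n.\tag{3.1}$$

The right-hand side is carried by $\Pi$. Uniqueness for a fixed right-hand side shows that $u_n$ is even. When $p=N$ the boundary values must be chosen with care, since $u_n$ may otherwise tend to infinity everywhere.

**Lemma 3.1.** *The boundary values can be chosen, equal to zero if $p<N$, so that $\int_{\Pi\cap B_n}|g_n(u_n)|\le C$ and the following holds. On each fixed ball, the $u_n$ are bounded in the spaces of Definition 2.1(2) and satisfy (2.3) uniformly.*

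*Proof.* The bound (2.3) follows from the others by testing (3.1) with $T_k((u_n-l)^+)$ times a cutoff.

Consider first zero boundary values, and extend $u_n$ by zero. Testing with $T_\epsilon(u_n)/\epsilon$ gives $\int_\Pi|g_n(u_n)|\le\|\mu\|$. Thus (2.3) holds in every ball with $M=4\|\mu\|$. By Lemma 2.2 this settles the case $p<N$. For $p=N$ it remains to bound the median $m$ of $u_n$ on $B_1$. If $g\equiv0$, we subtract this median.

*Case 1: $g$ takes both signs.* Suppose $|m|$ is large. By Lemma 2.2(2), $u_n/m\in[1/2,2]$ on half of $\Pi\cap B_R$, for some $R\ge e^{c|m|}$. There $G_n(u_n)\ge G_1(m/2)\ge c>0$. Comparing $u_n$ with $u_n-T_{2|m|}(u_n)$ gives

$$ce^{c|m|}\le\int_{\Pi\cap\{|u_n|\le2|m|\}}G_n(u_n)\le2|m|\,\|\mu\|.$$

Hence $m$ is bounded.

In the remaining cases we may assume, after a change of sign, that $g=0$ on $(-\infty,0]$ and $g\not\equiv0$. We use boundary values $h$ and extend $z_n=u_n-h$ by zero.

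*Case 2: $N=2$.* Let $F(\zeta)=\int_0^\zeta e^{-t^2}dt$, $K=\|\mu\|+1$ and $h=K\operatorname{Im}F(x_1+i|x_2|)$. Then $h=0$ on $\Pi$ and $\Delta h=2Ke^{-x_1^2}\mathcal H$. So $z_n$ is a minimizer with zero boundary values for the datum $\mu_n+Ke^{-x_1^2}\mathcal H$. The preceding estimates apply to $z_n$, and the argument of Case 1 bounds its median from above. Comparison with $z_n+T_1(z_n^-)$ gives

$$K\int_\Pi T_1(z_n^-)e^{-x_1^2}\le\|\mu\|.$$

If the medians tended to $-\infty$, Lemma 2.2(2) would make the left side tend to $K\sqrt\pi$, which is impossible.

*Case 3: $N\ge3$.* There is an $N$-harmonic function $h(x_1,x_N)$ of two variables, homogeneous of degree greater than one, with the symmetries and signs of $x_N^2-x_1^2$ and with no critical point other than the origin [2, 12]. Thus $h\le0$ on $\Pi$ and $|\nabla h|\ge c$ on $\{x_N>1\}$.

On $\Pi$ we have $z_n>0$ wherever $g_n(u_n)\ne0$. Testing the difference of the equations with $T_\epsilon(z_n)/\epsilon$ therefore gives $\int_\Pi g_n(u_n)\le\|\mu\|$. Testing with truncations of $z_n$ and using (2.1), we get

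$$\int_{\{l<z_n<l+k\}}\big(|\nabla z_n|^N+|\nabla h|^{N-2}|\nabla z_n|^2\big)\le Ck.$$

Sobolev's inequality with exponent $2$ in $\{x_N>1\}$ yields $|\{x_N>1,\ |z_n|\ge k\}|\le Ck^{-N/(N-2)}$. Together with Lemma 2.2(2), this bounds the median of $z_n$ on $B_2$.

In Cases 2 and 3, Lemma 2.2 now gives the required local bounds for $z_n$, and hence for $u_n$. ∎

The proof of the next lemma follows Malusa [16]; see also [1, Lemma 4.2.1].

**Lemma 3.2.** *Problem (1.1) has a renormalized solution provided that, for every $R>0$,*

$$\lim_{L\to\infty}\limsup_{n\to\infty}\int_{\Pi\cap B_R\cap\{|u_n|>L\}}|g_n(u_n)|=0.\tag{3.2}$$

*Proof.* For $k\ge1$, Lemma 3.1 gives $\|T_k(u_n)\|_{W^{1,p}(B_R)}^p\le C_Rk$. So $B_R\cap\{|u_n|\ge k\}$ has capacity at most $C_Rk^{1-p}$. By compactness, a subsequence converges a.e. in $\mathbb R^N$ and on $\Pi$ to an even function $u$. This function is finite quasi-everywhere and satisfies the same estimates. By (3.2), $g_n(u_n)\to g(u)$ in $L^1_{loc}(\Pi)$, and Fatou's lemma gives $g(u)\in L^1(\Pi)$.

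Test the difference of two equations with $T_\epsilon(u_n-u_m)$ times a cutoff. This gives

$$\int_{B_R\cap\{|u_n-u_m|<\epsilon\}}D(\nabla u_n,\nabla u_m)\le C_R\epsilon.$$

Thus $\nabla u_n\to\nabla u$ locally in measure, and $A(\nabla u_n)\to A(\nabla u)$ in $L^1_{loc}$. Hence $u$ satisfies (1) and (2) of Definition 2.1, and $-\Delta_pu=\lambda:=2\mu-2g(u)\mathcal H$ in distributions.

Put $H_k(s)=\min(1,(2-|s|/k)^+)$. The measures $\operatorname{div}(H_k(u_n)A(\nabla u_n))$ are locally bounded, uniformly in $n$ and $k$. Therefore $\tau_k=-\operatorname{div}(H_k(u)A(\nabla u))$ are diffuse measures, locally bounded uniformly in $k$. Testing with $\phi\,(k-|u|)^+$, $\phi\in C_c^\infty$, shows that $\tau_l=\tau_k$ on $\{|u|<k\}$ for $l\ge k$. These restrictions define one diffuse measure $\tau$.

Let $e_k^\pm=k^{-1}|\nabla u|^p\mathbf 1_{\{k<\pm u<2k\}}$. Along a subsequence these converge weakly to measures $e^\pm\ge0$. For $w$ as in Definition 2.1 we may take $w^{\pm\infty}$ compactly supported. Testing $\tau_{2k}$ with $wH_k(u)$ gives, for large $k$,

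$$\int H_k(u)A(\nabla u)\cdot\nabla w=\int wH_k(u)\,d\tau+\int w^{+\infty}e_k^+-\int w^{-\infty}e_k^-.$$

Letting $k\to\infty$, we obtain (2.2) with $\tau,e^+,e^-$ in place of $\lambda_0,\lambda_s^+,\lambda_s^-$. In particular $\tau+e^+-e^-=\lambda$.

Finally, test (3.1) with $\phi\,(1-H_k(u_n^+))$, where $\phi\ge0$. Fatou's lemma and the sign condition give

$$\int\phi\,e_k^+\le2\int\phi\,d\mu_s^++\limsup_n\int_{\{u_n>k\}}\big(2\phi\,d|\mu_0|+|\nabla u_n|^{p-1}|\nabla\phi|\,dx\big).$$

The last term tends to zero as $k\to\infty$, by the capacity estimate and Lemma 3.1. So $e^+\le\lambda_s^+$, and likewise $e^-\le\lambda_s^-$. Uniqueness of the decomposition of $\lambda$ gives $\tau=\lambda_0$ and $e^\pm=\lambda_s^\pm$. ∎

## 4. Estimates on the hyperplane

### 4.1. A Rellich estimate

**Lemma 4.1.** *Let $\Omega$ be a bounded open set, symmetric about $\Pi$. Let $w\in W^{1,p}(\Omega)$ be even with $-\Delta_pw=f\mathcal H$, $f\in L^\infty$. Let $h$ be either zero or an even $p$-harmonic function with $\Lambda^{-1}\le|\nabla h|\le\Lambda$ and $|\nabla^2h|\le\Lambda$. Put $z=w-h$ and $\mathcal E=\int_\Omega D(\nabla w,\nabla h)$.*

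*Then the trace of $z$ lies in $W^{1,p}_{loc}(\Pi\cap\Omega)$. For $\eta\in C_c^\infty(\Omega)$,*

$$\Big|\int_\Pi\eta f\,\partial_iz\Big|\le C\mathcal E\qquad(i<N).\tag{4.1}$$

*If also $\eta\ge0$ and $b>0$, then*

$$\int_\Pi\eta\,\big((|\nabla'z|-b)^+\big)^p\le C\Big(\mathcal E+\int_{\Pi\cap\Omega}(|f|+|f|^{p'})\Big).\tag{4.2}$$

*The constants depend only on $N,p,\Lambda,\eta$ and, in (4.2), on $b$.*

*Proof.* Suppose first that $f$ is smooth, so that $w$ is $C^1$ up to $\Pi$ by (K1). Write $\mathcal B=\mathcal B(\nabla w,\nabla h)$, $A_w=A(\nabla w)$ and $A_h=A(\nabla h)$. For $i\le N$ set $V_i=\mathcal Be_i-\partial_iz\,(A_w-A_h)$. Then

$$\begin{aligned}V_i={}&\big[\tfrac1p|\nabla w|^pe_i-\partial_iw\,A_w\big]-\big[\tfrac1p|\nabla h|^pe_i-\partial_ih\,A_h\big]\\&+\partial_ih\,(A_w-A_h)+\big[\partial_iz\,A_h-(A_h\cdot\nabla z)e_i\big].\end{aligned}$$

In $\Omega\cap\mathbb R^N_+$ the first two brackets are divergence free, because $p$-harmonic functions are stationary for inner variations. Hence, in distributions,

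$$\operatorname{div}V_i=\big(A_w-A_h-A'(\nabla h)\nabla z\big)\cdot\nabla\partial_ih,$$

where the right side is read as zero if $h=0$. It is bounded by $C\mathcal B$: use Taylor's formula if $|\nabla z|\le|\nabla h|/2$, and $\mathcal B\simeq|\nabla z|^p$ otherwise. Also $|V_i|\le C\mathcal B$ by (2.1).

On $\Pi$ we have $A_w\cdot e_N=-f/2$ and $A_h\cdot e_N=0$. The divergence theorem gives

$$\Big|\int_\Pi\eta\,\big(\mathcal B\,e_i\cdot e_N+\tfrac12f\,\partial_iz\big)\Big|\le C\mathcal E.$$

For $i<N$ this is (4.1). For $i=N$ it gives (4.2), because
$$|f||\nabla z|\le\mathcal B+C(|f|+|f|^{p'}),\qquad((|\nabla z|-b)^+)^p\le C\mathcal B.$$

For general $f$, take smooth $f_k\to f$ in $L^{p'}$ and solve the equation with datum $f_k\mathcal H$ and the boundary values of $w$. The solutions converge to $w$ in $W^{1,p}(\Omega)$. By (4.2), their tangential gradients converge weakly in $L^p_{loc}(\Pi\cap\Omega)$. Both inequalities pass to the limit, the second by convexity. ∎

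### 4.2. Compactness

In the rest of this section $p<N$. The next lemma uses a Picone-type identity. Related identities are used in the uniqueness proofs of [10, 11].

**Lemma 4.2.** *Let $B$ be a ball, $0\le v_n\in W^{1,p}(2B)$, and $|\Delta_pv_n|(2B)\to0$. Then $\nabla\log(1+v_n)$ is bounded in $L^p(B)$. If $0\le w_n\in v_n+W_0^{1,p}(B)$ and $|\Delta_pw_n|(B)\to0$, then $t_n=(1+w_n)/(1+v_n)\to1$ in measure on $B$.*

*Proof.* The first assertion follows by testing with $\eta^p(1+v_n)^{1-p}$, where $\eta$ is a cutoff. For the second, let
$$\phi(t)=\int_1^t\mathbf 1_{(1/2,2)}(s)\,ds,\qquad\psi(t)=\int_1^ts^{p-1}\mathbf 1_{(1/2,2)}(s)\,ds.$$
Test the equation of $w_n$ with $\phi(t_n)$ and that of $v_n$ with $\psi(t_n)$, and subtract. Since $(1+v_n)\nabla t_n=\nabla w_n-t_n\nabla v_n$, we obtain

$$\int_{\{1/2<t_n<2\}}(1+v_n)^{p-1}D(\zeta_n+\nabla t_n,\zeta_n)\to0,\qquad\zeta_n=t_n\nabla\log(1+v_n).$$

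By (2.1), $\phi(t_n)\to0$ in $W_0^{1,p}(B)$. ∎

**Lemma 4.3.** *Let $0\le v_n\in W^{1,p}_{loc}(\mathbb R^N)$ have bounded medians on $B_1$. Suppose that $|\Delta_pv_n|\to0$ on compact subsets of $\mathbb R^N\setminus\{y_0\}$. Then a subsequence converges a.e. to $c_1|x-y_0|^{-\alpha}+c_0$, with $c_0,c_1\ge0$.*

*Proof.* By Lemma 4.2 and Poincaré's inequality on annuli, $\log(1+v_n)$ is bounded in $W^{1,p}_{loc}(\mathbb R^N\setminus\{y_0\})$. So a subsequence of $v_n$ converges a.e. to a finite function $v$. On small balls away from $y_0$, Lemma 4.2 shows that the $p$-harmonic replacements of $v_n$ converge to $v$ in measure. By Harnack's inequality they converge locally uniformly. Thus $v$ is $p$-harmonic away from $y_0$, and (K2) applies. ∎

Let $\mathcal V$ be the class of nonnegative, even, compactly supported $v\in W^{1,p}(\mathbb R^N)$ for which $\omega=|\Delta_pv|$ is a finite measure. The next lemma says that if $v$ is nearly constant at some scale, there is mass at that scale or farther out.

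**Lemma 4.4.** *There is $\epsilon_0=\epsilon_0(N,p)\in(0,1)$ with the following property. Let $v\in\mathcal V$, let $m(s)$ be a median of $v$ on $B_s$, and put $\theta=2^{-\alpha/2}$. If $m(2s)\ge\theta m(s)>0$, then for some integer $k\ge0$,*

$$\omega\big(B_{2^ks/\epsilon_0}\setminus B_{\epsilon_0s}\big)\ge\epsilon_0\,2^{k(N-p)/2}\,m(s)^{p-1}s^{N-p}.$$

*Proof.* We claim that, for small $\epsilon_0$, the conditions $m(2s)\ge\theta m(s)>0$ and

$$\omega(B_{s/\epsilon_0}\setminus B_{\epsilon_0s})\le\epsilon_0m(s)^{p-1}s^{N-p}\tag{4.3}$$

imply $m(4s)\ge\theta m(2s)$. Otherwise, normalize $s=m(s)=1$ and let $\epsilon_0\to0$. Lemma 4.3 gives a limit whose medians are $m(t)=c_1't^{-\alpha}+c_0$ and satisfy

$$m(4)/m(2)\le\theta\le m(2)/m(1).$$

If $c_0c_1'>0$, this contradicts $m(1)m(4)>m(2)^2$. If $c_0c_1'=0$, the two quotients both equal $1$ or both equal $\theta^2$, which is again impossible. This proves the claim.

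Since $v$ has compact support, (4.3) must fail at some scale $2^ks$. For the first such $k$ we have $m(2^ks)\ge\theta^km(s)$, and the lemma follows. ∎

### 4.3. The distribution of the trace

Let $v\in\mathcal V$ and $\kappa=(N-1)/(N-p)>1$. Define

$$\Phi(y,r)=\sum_{k\ge0}2^{-k(p-1)/2}\Big[\omega(B_{2^kr}(y))^{\kappa-1}-\omega(B_{2^{-k}r}(y))^{\kappa-1}\Big].$$

For any radii $r_l\in[2^l,2^{l+1})$, telescoping gives

$$\sum_{l\in\mathbb Z}\Phi(y,r_l)\le\sum_{k\ge0}(2k+1)2^{-k(p-1)/2}\|\omega\|^{\kappa-1}=C\|\omega\|^{\kappa-1}.\tag{4.4}$$

For $j\in\mathbb Z$ put $\chi_j=\chi(2^{-j}v)$. We call $B_r(x)$ a *$j$-ball* if $x\in\Pi$, $(\chi_j)_{B_r(x)}=1/2$, and $(\chi_j)_{B_s(x)}\ge1/2$ for $0<s<r$.

**Lemma 4.5.** *There is $\epsilon=\epsilon(N,p)\in(0,1)$ such that, for every $v\in\mathcal V$, every $j$-ball $B_r(x)$ and every interval $I\subset[2^j,2^{j+1}]$,*

$$\mathcal H\big(B_{\epsilon r}(x)\cap\{v\in I\}\big)\le\frac1\epsilon\Big(r^{N-1}2^{-j}|I|+2^{-jq_c}\int_{B_{r/\epsilon}(x)}\Phi(y,r)\,d\omega(y)\Big).$$

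*Proof.* It suffices to consider $|I|>0$. Replacing $v$ by $2^{-j}v(x+r\,\cdot)$ divides masses by $2^{j(p-1)}r^{N-p}$, whose $\kappa$-th power is $2^{jq_c}r^{N-1}$. So we may assume $j=0$ and $B_r(x)=B_1$. If the lemma is false, there are $v_n$ and $I_n$ with

$$\mathcal H\big(B_{1/n}\cap\{v_n\in I_n\}\big)>n\,(|I_n|+E_n),\qquad E_n=\int_{B_n}\Phi_n(y,1)\,d\omega_n(y).\tag{4.5}$$

In particular $|I_n|\to0$ and $E_n\to0$. Below, constants may depend on the sequence but not on $n$.

*Step 1: the limit.* After passing to a subsequence, $\omega_n\to0$ locally away from one point $y_0$. To see this, note that if $\omega_n(K)\not\to0$ for a compact set $K$, then along a subsequence some $y\in K$ satisfies $\liminf\omega_n(B_s(y))>0$ for all $s>0$. Any point in the support of a weak limit of the normalized restrictions will do.

Suppose two distinct points had this property along the same subsequence, and let $4s$ be their distance. For each $n$, choose the one, say $y$, for which $\omega_n(B_{2s}(y))$ is smaller. For a fixed large $k$ and all $y'\in B_s(y)$,

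$$\omega_n(B_{2^k}(y'))\ge\max\{c,\ 2\omega_n(B_{2^{-k}}(y'))\}.$$

Then $\Phi_n(\cdot,1)\ge c$ on $B_s(y)$, contradicting $E_n\to0$.

By Lemma 4.3 we may now assume $v_n\to v=c_1|x-y_0|^{-\alpha}+c_0$ a.e. The conditions defining a $0$-ball pass to the limit, which leaves two cases.

1. If $c_1=0$, then $\chi(c_0)=1/2$. So $c_0>0$ and $c_0\notin[1,2]$.
2. If $c_1>0$, then $y_0\in\Pi$ by evenness. Also $y_0\ne0$, since otherwise $\chi(v)$ would vanish near the origin.

In both cases $v$ is smooth and positive near $0$.

*Step 2: the mass near the origin.* Fix $s$ so small that the medians of $v$ satisfy $m(2s)>\theta m(s)$. For large $n$, Lemma 4.4 gives $k_n\ge0$ with

$$\omega_n\big(B_{2^{k_n}s/\epsilon_0}\setminus B_{\epsilon_0s}\big)\ge Y_n:=c\,2^{k_n(N-p)/2}.$$

Fix $\varrho<\epsilon_0s/2$, with $\varrho<|y_0|/3$ if $y_0\ne0$. Then $X_n:=\omega_n(B_{2\varrho})=\omega_n(B_\varrho)+o(1)$. For $y\in B_\varrho$, keep only the term of index $k_n+l_0$ in $\Phi_n(y,1)$, where $l_0$ is a large fixed integer. Since $(\kappa-1)(N-p)=p-1$ and $Y_n\ge c$,

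$$\Phi_n(y,1)\ge c\,Y_n^{1-\kappa}\big[(X_n+Y_n)^{\kappa-1}-X_n^{\kappa-1}\big]\ge c\Big(1+\frac{X_n}{Y_n}\Big)^{\kappa-2}\ge\frac c{1+X_n}.$$

Integrating over $B_\varrho$ and using $E_n\to0$, we conclude that

$$\omega_n(B_{2\varrho})\to0,\qquad\omega_n(B_\varrho)\le CE_n.\tag{4.6}$$

*Step 3: replacement by a function with bounded Neumann datum.* Put $\tau=|I_n|$ and $\Theta(t)=\tau^{-1}\int_0^tT_\tau$. Let $w_n$ minimize

$$\frac1p\int_{B_\varrho}|\nabla w|^p+\int_{\Pi\cap B_\varrho}\Theta(w-v_n)\quad\text{on }v_n+W_0^{1,p}(B_\varrho).$$

The minimizer is unique, even and nonnegative. It satisfies $-\Delta_pw_n=f_n\mathcal H$ with $f_n=-T_\tau(w_n-v_n)/\tau$. Test the difference of the equations of $w_n$ and $v_n$ with $T_t(w_n-v_n)/t$ and let $t\to0$. This gives

$$\mathcal H\big(B_\varrho\cap\{|w_n-v_n|\ge\tau\}\big)\le\int_{\Pi\cap B_\varrho}|f_n|\le\omega_n(B_\varrho)\le CE_n.\tag{4.7}$$

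By Lemma 4.2, $w_n\to v$ in measure. Since $|f_n|\le1$, (K1) shows that the convergence is locally uniform in $B_\varrho$.

Let $I_n'$ be the $\tau$-neighborhood of $I_n$. We claim that

$$\mathcal H\big(B_{\varrho/8}\cap\{w_n\in I_n'\}\big)\le C(|I_n|+E_n).\tag{4.8}$$

Together with (4.7), this contradicts (4.5). If $c_1=0$, the set in (4.8) is empty for large $n$.

*Step 4: proof of (4.8) when $c_1>0$.* The direction $e=y_0/|y_0|$ is tangential, and $\partial_ev\ge4b$ in $B_\varrho$ for some $b>0$. Let $h_n$ be the $p$-harmonic replacement of $w_n$ in $B_{\varrho/2}$. Then $h_n\to v$ uniformly. Since $\nabla v\ne0$, interior $C^{1,\beta}$ and Schauder estimates give convergence in $C^2(\overline{B_{\varrho/4}})$. Moreover,

$$\int_{B_{\varrho/2}}D(\nabla w_n,\nabla h_n)=\int_{\Pi\cap B_{\varrho/2}}f_n(w_n-h_n)\le CE_n.$$

Take $0\le\eta\in C_c^\infty(B_{\varrho/4})$ equal to $1$ on $B_{\varrho/8}$, and put $Z_n=((|\nabla'(w_n-h_n)|-b)^+)^p$. By (4.2) and (4.7), $\int_\Pi\eta Z_n\le CE_n$. For large $n$ we have $\partial_eh_n\ge3b$, and hence $b\le\partial_ew_n+CZ_n$ on $\Pi\cap B_{\varrho/4}$. With $S(t)=\int_{-\infty}^t\mathbf 1_{I_n'}$, it follows that

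$$b\int_{\Pi\cap\{w_n\in I_n'\}}\eta\le\int_\Pi\eta\,\partial_e[S(w_n)]+CE_n=-\int_\Pi S(w_n)\,\partial_e\eta+CE_n.$$

Since $0\le S\le3|I_n|$, this proves (4.8). ∎

**Theorem 4.6.** *Let $1<p<N$, $v\in\mathcal V$ and $\|\omega\|\le M$. There are numbers $d_j\ge0$ with $\sum_{j\in\mathbb Z}d_j\le C$ such that*

$$\mathcal H(\{v\in I\})\le C\,2^{-jq_c}\big(2^{-j}|I|+d_j\big)$$

*for every interval $I\subset[2^j,2^{j+1}]$. Here $C=C(N,p,M)$.*

*Proof.* For $\mathcal H$-a.e. $x$ with $2^j\le v(x)\le2^{j+1}$, the mean $(\chi_j)_{B_r(x)}$ tends to $1$ as $r\to0$ and to $0$ as $r\to\infty$. So $x$ is the center of a $j$-ball, and for fixed $j$ the radii are bounded. Vitali's lemma gives a family $\mathcal F_j$ of $j$-balls such that the balls $B_{\epsilon r}(x)$ cover all these points and the balls $B_{\epsilon r/5}(x)$ are disjoint. By Lemma 4.5, it suffices to prove

$$\sum_{\mathcal F_j}r^{N-1}\le C2^{-jq_c}\quad\text{and}\quad\sum_jd_j\le C,\qquad d_j:=\sum_{\mathcal F_j}\int_{B_{r/\epsilon}(x)}\Phi(y,r)\,d\omega(y).$$

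Testing with $T_{2^{j+2}}(v)$ gives $\|\nabla\chi_j\|_p^p\le C2^{-j(p-1)}$. The maximal function of $\chi_j$ satisfies the same gradient bound by [13], and it is at least $2^{-N-1}$ on every $j$-ball. The Sobolev trace inequality, whose exponent is $p\kappa$, gives the first estimate.

For the second, fix $y$ and $l$. Consider the selected balls with $2^l\le r<2^{l+1}$ and $|x-y|<r/\epsilon$. By disjointness, each $\mathcal F_j$ contains boundedly many of them. If it contains one, then $\{2^{j-1}<v<2^{j+2}\}$ occupies a fixed proportion of $B_{2^{l+2}/\epsilon}(y)$. This can happen for only boundedly many $j$. Thus (4.4) and Fubini's theorem give $\sum_jd_j\le C\|\omega\|^\kappa$. ∎

## 5. Sufficient conditions for existence

Let $u=u_n$ be as in Lemma 3.1. We verify (3.2) on the sets $\{u_n>L\}$. The sets $\{u_n<-L\}$ are handled by replacing $u,\mu,g(s)$ with $-u,-\mu,-g(-s)$.

Suppose $0\le\varphi\in W_0^{1,p}(B_n)$ vanishes where $u\le0$. For $t>0$, the inequality $J_n(u)\le J_n(u+t\varphi)$ and equation (3.1) give

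$$2t\int_\Pi g_n(u)\varphi\le\int\mathcal B(\nabla u+t\nabla\varphi,\nabla u)+2\int_\Pi\big(G(u+t\varphi)-G(u)\big).\tag{5.1}$$

**Theorem 5.1.** *Let $1<p<N$ and assume (1.3). Then (1.1) has a renormalized solution for every $\mu\in\mathfrak M_b(\Pi)$.*

*Proof.* The right side of (3.1) has mass at most $4\|\mu\|$. Test that equation with $\phi\,T_\epsilon(u^+)/\epsilon$, where $\phi\in C_c^\infty(\mathbb R^N)$, and let $\epsilon\to0$. Since $\epsilon^{-1}\int_{\{0<u<\epsilon\}}|\nabla u|^p\le4\|\mu\|$, we find that $u^+\in\mathcal V$ with $\|\Delta_pu^+\|\le8\|\mu\|$.

Let $d_j$ be given by Theorem 4.6, and put

$$d_j'=d_{j-1}+d_j+d_{j+1},\qquad\epsilon_j=2^{-j(1+q_c)}\int_{2^{j-1}}^{2^{j+3}}g(s)\,ds.$$

Then $\sum_jd_j'\le C$ uniformly in $n$, and $\sum_{j\ge0}\epsilon_j<\infty$ by (1.3).

Use (5.1) with $\varphi=2^j\chi(2^{-j}u)$ and $0<t\le1/4$. By (2.1) and (2.3), the first term on the right is at most $Ct^22^j$. By Fubini's theorem and Theorem 4.6, the second is at most

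$$2\int_{2^{j-1}}^{2^{j+3}}g(s)\,\mathcal H\big(\{s-t2^j<u<s\}\cap\{2^{j-1}\le u\le2^{j+2}\}\big)\,ds\le C2^j\epsilon_j(t+d_j').$$

Dividing by $t2^j$, we obtain

$$\int_{\Pi\cap\{2^j\le u\le2^{j+1}\}}g_n(u)\le C\Big(t+\epsilon_j+\frac{\epsilon_jd_j'}t\Big).$$

For $j$ large, independently of $n$, we have $\sqrt{\epsilon_jd_j'}\le1/4$. Optimizing in $t$ and using the Cauchy–Schwarz inequality gives

$$\int_{\Pi\cap\{u\ge2^J\}}g_n(u)\le C\sum_{j\ge J}\Big(\epsilon_j+\sqrt{\epsilon_jd_j'}\Big)\le C\Big(\sum_{j\ge J}\epsilon_j\Big)^{1/2}.$$

This proves (3.2), and Lemma 3.2 applies. ∎

**Theorem 5.2.** *Let $p=N$, and let $a,b$ be real numbers with $0<a\le a_+$ and $0<b\le a_-$. If $\mu\in\mathfrak M_b(\Pi)$ satisfies $-b\le\mu(\{x\})\le a$ for all $x$, then (1.1) has a renormalized solution.*

*Proof.* Fix $x_0\in\Pi$ and $\tau\ge0$ with $\mu^+(\{x_0\})-\tau<a$. In this proof the balls $B_r,\dots,B_{4r}$ are centered at $x_0$. Choose $r>0$ and $a'\in(0,a)$ with $\mu^+(\overline{B_{4r}})-\tau<a'$. Then $\mu_n^+(B_{4r})\le a'+\tau$ for large $n$. Put

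$$\Lambda_n(s)=\int_{\Pi\cap B_r\cap\{u_n\ge s\}}g_n(u_n).$$

Suppose $s\ge1$ and $\Lambda_n(s)\ge\tau$. Test (3.1) with $\eta T_s(u^+)$, where $\eta$ is a cutoff for $B_{3r}$ in $B_{4r}$. By Lemma 3.1, $|u||\nabla u|^{N-1}$ is locally bounded in $L^1$. Therefore

$$\int_{B_{3r}}|\nabla T_s(u^+)|^N\le2s\big(\mu_n^+(B_{4r})-\Lambda_n(s)\big)+C\le2a's+C.$$

If $\zeta$ is a cutoff for $B_{2r}$ in $B_{3r}$, it follows that $\|\nabla(\zeta T_s(u^+))\|_N\le(2a's)^{1/N}+C$. Since $a'<a_+$, we can fix

$$\gamma_+<\gamma'<\gamma<(N-1)\Big(\frac{\sigma_N}{2a'}\Big)^{1/(N-1)}.$$

Then (K3) gives $\mathcal H(B_{2r}\cap\{u\ge s\})\le Ce^{-\gamma s}$, and (1.4) gives $G(s+5)\le Ce^{\gamma's}$.

Now use (5.1) with $\varphi=\xi\,\chi(u-s)$ and $0<t\le1$, where $\xi$ is a cutoff for $B_r$ in $B_{2r}$. The first integrand on the right is at most $Ct^2(1+|\nabla u|)^N$, and it vanishes outside $B_{2r}\cap\{s<u<s+4\}$. Hence

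$$\Lambda_n(s+1)-\Lambda_n(s+2)\le C\big(t+t^{-1}e^{-(\gamma-\gamma')s}\big).$$

Choose $t=e^{-cs}$ with $c=(\gamma-\gamma')/2$. Sum over $s=L,L+1,\dots$ for as long as $\Lambda_n(s)\ge\tau$. Since $\Lambda_n$ decreases to zero, we obtain

$$\Lambda_n(L+1)\le\tau+Ce^{-cL}.$$

There are only finitely many points with $\mu(\{x_0\})=a$. At these points take $\tau>0$ arbitrarily small, and at all other points take $\tau=0$. A finite covering of $\Pi\cap\overline{B_R(0)}$ yields (3.2). ∎

## 6. Necessary conditions for existence

### 6.1. Dirac masses

**Theorem 6.1.** *Suppose (1.1) has a renormalized solution for $\mu=a\delta_0$, with $a>0$. If $p<N$, then $\int_1^\infty g(s)s^{-1-q_c}ds<\infty$. If $p=N$, then $a\le a_+$.*

*Proof.* Let $u$ be the even extension of the solution. Testing with truncations times a cutoff gives (2.3) in $B_1$.

*Step 1: regularity.* Let $v$ be $u^-$ in $\mathbb R^N$, or $u^+$ in $\mathbb R^N\setminus\{0\}$. Test with $\eta((1+T_k(v))^\beta-1)$, where $\eta\ge0$ is a cutoff in the corresponding set. The sign condition gives, as $k\to\infty$,

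$$\beta\int\eta(1+v)^{\beta-1}|\nabla v|^p\le\int(1+v)^\beta|\nabla v|^{p-1}|\nabla\eta|.$$

The right side is finite for small $\beta>0$. If the left side is finite for every $\eta$, then Sobolev's and Hölder's inequalities make the right side finite with $\beta$ increased by $(p-1)/(p(N-1))$. After finitely many steps we reach $\beta=1$. Thus $v\in W^{1,p}_{loc}$, and $v$ is a subsolution, hence locally bounded. In particular $u\ge-C$ in $B_1$, and $u\in W^{1,p}_{loc}\cap L^\infty_{loc}$ away from $0$.

*Step 2: an identity for the means of $G(u)$.* For $r=2^{-j}$ let $u_j(x)=r^\alpha u(rx)$, recalling that $\alpha=0$ if $p=N$. Then

$$-\Delta_pu_j=2a\delta_0+f_j\mathcal H,\qquad f_j(x')=-2r^{N-1}g(u(rx')).$$

Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put

$$\Psi_j=\int_\Pi G(u(2^{-j}x'))\,\frac{\vartheta'(|x'|)}{|x'|^{N-2}},\qquad X=\big(\vartheta(2|x'|)-\vartheta(|x'|)\big)\frac{x'}{|x'|^{N-1}}.$$

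By Lemma 4.1 the trace of $u_j$ is locally in $W^{1,p}$ away from $0$. The chain rule and an integration by parts give

$$\int_\Pi f_j\,X\cdot\nabla'u_j=2\cdot2^{-j(N-1+\alpha)}(\Psi_{j+1}-\Psi_j).\tag{6.1}$$

We estimate the left side by (4.1) in $\Omega=B_3\setminus\overline{B_{1/3}}$.

*Step 3: the case $p<N$.* Lemma 2.2(1) and the maximum estimate for $u^+$ give $u\le C|x|^{-\alpha}$ near $0$. So $u_j$ is locally bounded away from $0$, uniformly in $j$. By Caccioppoli's inequality it is also locally bounded there in $W^{1,p}$.

On any fixed annulus, the $p$-harmonic replacement $h_j$ of $u_j$ satisfies

$$\int D(\nabla u_j,\nabla h_j)\le C\int|f_j|\,d\mathcal H\to0.\tag{6.2}$$

Thus $u_j$ is precompact in $W^{1,p}_{loc}(\mathbb R^N\setminus\{0\})$. Every limit is $p$-harmonic and lies between $0$ and $C|x|^{-\alpha}$, so by (K2) it equals $c_1|x|^{-\alpha}$. Testing with a cutoff equal to $1$ near $0$ gives $\sigma_N(\alpha c_1)^{p-1}=2a$. Hence the whole sequence converges, and $c_1>0$.

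Now take the replacement $h_j$ on $B_4\setminus\overline{B_{1/4}}$, and let $\ell_j$ be the mass of $|f_j|\mathcal H$ on this annulus. Since $g(u)\in L^1(\Pi)$, we have $\sum\ell_j<\infty$. Also $h_j\to c_1|x|^{-\alpha}$ in $C^2(\overline\Omega)$. Write $u_j=h_j+(u_j-h_j)$ in (6.1) and apply (4.1) and (6.2). For large $j$ this gives

$$|\Psi_{j+1}-\Psi_j|\le C2^{j(N-1+\alpha)}\ell_j.$$

Consequently $\sum_j2^{-j(N-1+\alpha)}\Psi_j<\infty$. The convergence of the traces gives $\Psi_j\ge cG(c2^{j\alpha})$ for large $j$. Since $N-1+\alpha=\alpha(1+q_c)$, the asserted integral is finite.

*Step 4: the case $p=N$.* Let $m(r)$ be a median of $u$ on $B_r$. Lemma 2.2(2) and the maximum estimate give

$$-C\le u\le m(r)+C\le Cj\quad\text{on }r\Omega.$$

By (2.3), $\int_\Omega|\nabla u_j|^N\le Cj$. Hence (6.1) and (4.1), with $h=0$, give $\Psi_j\le Cj2^{j(N-1)}$. Using Lemma 2.2(2) on $\Pi$, we conclude that

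$$G\big(m(2^{-j})-C\big)\le Cj\,2^{j(N-1)}.\tag{6.3}$$

It remains to bound $m(r)$ from below. Given $\epsilon>0$, choose a small $r_0$ with $2\int_{\Pi\cap B_{r_0}}|g(u)|<\epsilon$. By the maximum principle,
$$k:=\sup_{r\le|x|\le r_0}u^+\le m(r)+C(r_0).$$
Testing with $T_k(u^+)$ times a fixed cutoff, and using $u^-\in W^{1,N}_{loc}$, gives $\int_{B_{r_0}\setminus B_r}|\nabla u|^N\le2ak+C$. Next test with $\min\{1,\log^+(r_0/|x|)/\log(r_0/r)\}$. Hölder's inequality yields

$$2a-\epsilon\le(2ak+C)^{(N-1)/N}\,\sigma_N^{1/N}\,\big(\log(r_0/r)\big)^{-(N-1)/N}.$$

Therefore
$$\liminf_{r\to0}\frac{m(r)}{\log(1/r)}\ge c_a:=\Big(\frac{2a}{\sigma_N}\Big)^{1/(N-1)}.$$
By (6.3), $G(s)\le C_\gamma e^{\gamma s}$ for $s\ge0$ and every $\gamma>(N-1)/c_a$. Thus $\gamma_+\le(N-1)/c_a$, which is $a\le a_+$. ∎

Theorems 5.1, 5.2 and 6.1, the last applied also to $-g(-s)$, give our main result.

**Theorem 6.2.** *Let $1<p\le N$, let $g$ be continuous with $g(s)s\ge0$, and let $a,b>0$. The following are equivalent.*

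1. *Problem (1.1) has a renormalized solution for every $\mu\in\mathfrak M_b(\Pi)$ with $-b\le\mu(\{x\})\le a$ for all $x$.*
2. *It has a renormalized solution for $\mu=a\delta_0$ and for $\mu=-b\delta_0$.*
3. *Either $p<N$ and (1.3) holds, or $p=N$, $a\le a_+$ and $b\le a_-$.*

*In particular, (1.1) is solvable for every $\mu\in\mathfrak M_b(\Pi)$ if and only if (1.3) holds, when $p<N$, and if and only if $\gamma_+=\gamma_-=0$, when $p=N$.*

### 6.2. Individual measures

We do not characterize the individual solvable measures when the conditions of Theorem 6.2 fail. The following example shows that, under the sign condition alone, no criterion involving only $\mu_s$ can do so.

**Proposition 6.3.** *Let $1<p<N$. There are a continuous $g$ with $g(s)s\ge0$, a number $a>0$ and a diffuse $\mu_0\in\mathfrak M_b(\Pi)$ such that (1.1) is solvable for $a\delta_0+\mu_0$, but for no positive multiple of $\delta_0$.*

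*Proof.* Let $\Gamma=c|x|^{-\alpha}$ solve $-\Delta_p\Gamma=2\delta_0$. For $j\ge1$ choose $b_j\in C_c^\infty((-1,1)^2)$, even in the second variable, with $b_j(0)=0$, $\partial_1b_j\ge-1/2$ and $\partial_1b_j(0)>2^j$. Put

$$w=\Gamma+\sum_{j\ge1}\ell_j\,b_j\Big(\frac{\Gamma-2^j}{\ell_j},\frac{x_N}{\ell_j}\Big).$$

For fixed $j$ and small $\ell_j$, the $j$-th term is supported in a tube of volume $O(\ell_j^2)$. In this tube $|\nabla w|$ stays between two positive constants and $|\nabla^2w|=O(1/\ell_j)$. We can therefore choose the $\ell_j$ so that the tubes are disjoint, $\Gamma/2\le w\le2\Gamma$, and $\int_{\mathbb R^N\setminus\{0\}}|\Delta_pw|\le1/4$.

On $\Pi$, $w$ is an increasing function of $\Gamma$, with slope greater than $2^j$ at the value $2^j$. Let $g$ be a sum of nonnegative continuous bumps. The $j$-th bump has integral $2^{j(1+q_c)}$ and is supported in a sufficiently short interval about $2^j$. Then $\int_\Pi g(w)\le C\sum2^{-j}<\infty$. On the other hand, Theorem 6.1 excludes every positive multiple of $\delta_0$.

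Let $w_n$ be obtained from $w$ by keeping only the terms $j\le n$. Let $U_n$ be $p$-harmonic in the two halves of $\{1/n<|x|<n\}\setminus\Pi$, with the boundary values of $w_n$, and equal to $w_n$ elsewhere. By comparison, $\Gamma/2\le U_n\le2\Gamma$. Test the difference of the equations in these halves with $\phi\,T_\epsilon(|U_n-w_n|)/\epsilon$. As in the proof of Theorem 5.1, this gives $\|\Delta_pU_n-\Delta_pw_n\|\le1/2$. Hence $\|\Delta_pU_n+2\delta_0\|\le3/4$.

Caccioppoli's inequality now gives $\int_{B_{2r}\setminus B_r}|\nabla U_n|^p\le Cr^{-\alpha}$. So $A(\nabla U_n)$ is bounded in $L^s_{loc}$ for $s<N/(N-1)$. A subsequence converges, with gradients converging pointwise off $\Pi$, to an even function $u$ with trace $w$. This function satisfies (1) and (2) of Definition 2.1, and

$$-\Delta_pu=2a\delta_0+2\lambda$$

in distributions, with $a>0$ and $\lambda$ a finite measure on $\Pi\setminus\{0\}$. The measure $\lambda$ is diffuse, because $u\in W^{1,p}_{loc}(\mathbb R^N\setminus\{0\})$.

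Since $u\to+\infty$ at $0$, every test function in Definition 2.1 belongs to $W^{1,r}$ near $0$ for some $r>N$. Thus (2.2) follows from the distributional equation by a partition of unity and approximation. Therefore $u$ solves (1.1) for $a\delta_0+\mu_0$, with $\mu_0=\lambda+g(w)\mathcal H$. ∎

## Bibliography

[1] N. Aguirre, *$p$-harmonic functions in $\mathbb R^N_+$ with nonlinear Neumann boundary conditions and measure data*, doctoral thesis, arXiv:1901.00790; see also Adv. Nonlinear Stud. 19 (2019). Numbering refers to the thesis.

[2] G. Aronsson, Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$, *Manuscripta Math.* 56 (1986), 135–158.

[3] P. Bénilan, L. Boccardo, T. Gallouët, R. Gariepy, M. Pierre and J. L. Vázquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, *Ann. Scuola Norm. Sup. Pisa* 22 (1995), 241–273.

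[4] P. Bénilan and H. Brezis, Nonlinear problems related to the Thomas–Fermi equation, *J. Evol. Equ.* 3 (2003), 673–770.

[5] M.-F. Bidaut-Véron, Removable singularities and existence for a quasilinear equation with absorption or source term and measure data, *Adv. Nonlinear Stud.* 3 (2003), 25–63.

[6] O. Boukarabila and L. Véron, Nonlinear boundary value problems relative to harmonic functions, arXiv:2003.00871.

[7] A. Cianchi, Moser–Trudinger trace inequalities, *Adv. Math.* 217 (2008), 2005–2044.

[8] G. Dal Maso, On the integral representation of certain local functionals, *Ricerche Mat.* 32 (1983), 85–113.

[9] G. Dal Maso, F. Murat, L. Orsina and A. Prignet, Renormalized solutions of elliptic equations with general measure data, *Ann. Scuola Norm. Sup. Pisa* 28 (1999), 741–808.

[10] C. De Filippis, T. Kuusi and G. Mingione, SOLA are unique, arXiv:2612.27173.

[11] T. Hara, Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data, arXiv:2612.27972.

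[12] S. Kichenassamy and L. Véron, Singular solutions of the $p$-Laplace equation, *Math. Ann.* 275 (1986), 599–615.

[13] J. Kinnunen, The Hardy–Littlewood maximal function of a Sobolev function, *Israel J. Math.* 100 (1997), 117–124.

[14] T. Klimsiak, Nonlinear elliptic equations with integro-differential divergence form operators and measure data under sign condition on the nonlinearity, arXiv:2111.04393.

[15] G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, *Nonlinear Anal.* 12 (1988), 1203–1219.

[16] A. Malusa, A new proof of the stability of renormalized solutions to elliptic equations with measure data, *Asymptot. Anal.* 43 (2005), 111–129.

[17] Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$, arXiv:2608.18068.

[18] A. C. Ponce, *Selected problems on elliptic equations involving measures*, arXiv:1204.0668.

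[19] J. Serrin, Local behavior of solutions of quasi-linear equations, *Acta Math.* 111 (1964), 247–302.

[20] J. L. Vázquez, On a semilinear equation in $\mathbb R^2$ involving bounded measures, *Proc. Roy. Soc. Edinburgh Sect. A* 95 (1983), 181–202.

[21] L. Véron, *Local and Global Aspects of Quasilinear Degenerate Elliptic Equations*, World Scientific, 2017.
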